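\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mink}{\mathsf{m}}
\newcommand{\Scal}{\mathrm{Scal}}

\title{Inhomogeneity strengthens the future singularities\\ of modified theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the classification of future singularities of modified Friedmann equations from homogeneous to spherically symmetric dust universes. For spacelike singularities we find the optimal H\"older class of an extension of the spacetime, and the optimal Sobolev class $W^{1,p}$ for $p\ge2$, with no symmetry imposed on the extension. One exponent of the Friedmann equation decides the answer, and a generic inhomogeneity, however small, costs exactly one derivative. In particular, the weakness of the Big Freeze is unstable: generically, either shells cross before it or no continuous metric goes through it. Sudden singularities become strong according to Kr\'olak's test, and those caused by a square root admit no continuous extension with square-integrable Christoffel symbols.
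\end{abstract}

\section{Introduction}

The accelerated expansion revealed by supernovae \cite{sn} has prompted many proposals for changing the law of gravity on cosmological scales. Several of them predict a singularity at a finite time in the future, and one would like to know whether it is really the end of spacetime.

Fern\'andez-Jambrina and Lazkoz \cite{source,fate} studied this question for flat homogeneous dust universes obeying $H^2=F(\rho)$, with $F$ a generalised power series around a density $\rho_*$. Using expansions of the scale factor \cite{milestones}, they read off from at most two exponents the type of the singularity \cite{not} and its strength \cite{strength}. For $\rho_*>0$ all singularities turned out to be Tipler weak, and they concluded that these are not final states.

Two matters are left open. The first is the role of homogeneity. In general relativity, inhomogeneous sudden singularities have been studied through exact solutions \cite{dab}, linear perturbations \cite{lip} and series solutions \cite{bct}. There a divergent pressure drives the singularity, so these works do not apply to dust in a modified theory.

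The second is that strength criteria do not by themselves decide whether a spacetime can be extended. Sbierski introduced methods for excluding continuous \cite{sb1,sb2} and Lipschitz \cite{sb3,sb4} extensions. Further results on continuous extensions cover some homogeneous cosmologies \cite{flrw}, expanding singularities under a condition on the boundary \cite{ck}, and warped ends with a diverging factor \cite{warped}. For weak null singularities, Sobolev extensions have been excluded under the assumption that they are spherically symmetric \cite{cs}. We know of no determination of the optimal regularity for the singularities at $\rho_*>0$, even in the homogeneous case.

We address both matters for spherically symmetric dust. Section 2 obtains the behaviour of the solutions and Section 3 states the classification. Sections 4 and 5 prove it.

\section{Modified gravity}

Let $F$ be smooth and positive for $\rho>\rho_*$, with an asymptotic expansion
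\begin{equation}\label{F}
F(\rho)=h_0(\rho-\rho_*)^{\xi_0}+h_1(\rho-\rho_*)^{\xi_1}+\cdots,\qquad \xi_0<\xi_1<\cdots,\quad h_j\neq0,
\end{equation}
which may be differentiated term by term. The exponents are finite in number or tend to infinity. We call $\xi$ the first one that does not belong to $\{0,1,2,\dots\}$.

A Friedmann equation does not determine the inhomogeneous dynamics, so a class of theories must be chosen. We take the quasi-topological ones. For a metric $q_{ab}dx^adx^b+R^2d\Omega^2$, in units $8\pi G=3$, their field equations are \cite{bueno}
\begin{equation}\label{field}
\frac{2\mathcal H_\psi}{R}\,(q_{ab}\Box R-\nabla_a\nabla_bR)-(3\mathcal H-2\psi\mathcal H_\psi)\,q_{ab}=3T_{ab},
\qquad \psi=\frac{1-\nabla^aR\nabla_aR}{R^2},
\end{equation}
together with energy-momentum conservation. The function $\mathcal H(\psi)$ is free, and $\mathcal H=\psi$ gives general relativity. These equations derive from covariant, non-polynomial actions for the four-dimensional metric \cite{bueno,bor}. We let $\mathcal H$ be the inverse of $F$, which is strictly monotonic near $\rho_*$ in all the cases below.

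The dust solutions have the Lema\^{\i}tre--Tolman--Bondi form (see \cite{ltb}). Write $q=-dt^2+B^2dr^2$ in comoving coordinates, with a dot for $\partial_t$ and a prime for $\partial_r$. The $tr$ equation says that $R'/B$ is independent of $t$. The $rr$ equation says the same of $R^3\mathcal H(\psi)$, and the $tt$ equation is $(R^3\mathcal H)'=3\rho R^2R'$. We label the shells so that $R^3\mathcal H=Kr^3$, with $K>0$ constant, and put $R=r\,a(t,r)$. Then
\begin{equation}\label{ltb}
g=-dt^2+B^2dr^2+a^2r^2d\Omega^2,\qquad B=\frac{R'}{\sqrt{1-k(r)r^2}},\qquad \rho=\frac{K}{a^2R'},
\end{equation}
\begin{equation}\label{fried}
\dot a^2+k(r)=U(a),\qquad U(a):=a^2F(K/a^3).
\end{equation}
Each shell obeys the modified Friedmann equation for the mean density it encloses. The models of \cite{source} are those with $k=0$ and $a'=0$. Only (\ref{ltb}) and (\ref{fried}) are used from now on.

Let $a_*=(K/\rho_*)^{1/3}\le\infty$, and suppose that the shell $r$ expands and reaches $a_*$ at a finite time $T(r)$. Then
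\begin{equation}\label{quad}
a=A(u,k(r)),\qquad u:=T(r)-t=\int_A^{a_*}\frac{d\alpha}{\sqrt{U(\alpha)-k}} .
\end{equation}
The two free functions $T$ and $k$ are equivalent to the initial values of $a$ and $\dot a$. We regard them as smooth radial functions of $x$, with $r=|x|$, on an open ball or annulus of $\mathbb R^3$ where $kr^2<1$. Thus $T'/r$ and $k'/r$ are smooth also at the centre.

We write $\OO(u^\mu)$ for a smooth function that is $O(u^\mu)$ as $u\to0$, locally uniformly in the other variables, and remains so after repeated application of $u\partial_u$ and of derivatives in those variables. The letter $\epsilon$ denotes small positive exponents.

\begin{lemma}\label{exp}
In each of the cases
\begin{itemize}
\item[(a)] $\rho_*=0$, $\xi<0$, with $\eta=2/(3\xi)$,
\item[(b)] $\rho_*>0$, $\xi<0$, with $\eta=2/(2-\xi)$,
\item[(c)] $\rho_*>0$, $\xi>0$, $k<U(a_*)$, with $\eta=1+\xi$,
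\item[(d)] $\rho_*>0$, $0<\xi_0<2$, $k\equiv0$, with $\eta=2/(2-\xi_0)$ not an integer,
\end{itemize}
the integral in (\ref{quad}) converges and
\begin{equation}\label{A}
A=P(u,k)+c(k)\,u^\eta+\OO(u^{\eta+\epsilon}),\qquad c\neq0,
\end{equation}
where $P$ is a polynomial in $u$ with smooth coefficients. In case (a), $P=0$ and $c$ is a positive constant. In cases (b) and (d), $P=a_*$ and $c$ is a negative constant. In case (c), $P(0,k)=a_*$.
\end{lemma}

\begin{proof}
If $w=z(1+\OO(z^\epsilon))$, then $z=w(1+\OO(w^\epsilon))$. This follows by implicit differentiation in the variables $\ln z$ and $\ln w$, in which the map is the identity up to a term that decays exponentially with all its derivatives.

In case (a) put $z=1/a$. Then $U-k=Cz^{3\xi-2}(1+\OO(z^\epsilon))$, so $u=C'z^{-3\xi/2}(1+\OO(z^\epsilon))$. In the other cases put $z=a_*-a$, so that $K/a^3-\rho_*$ is $z$ times a smooth positive function. In (b) and (d), $U-k=Cz^{\xi_0}(1+\OO(z^\epsilon))$, so $u=C'z^{1-\xi_0/2}(1+\OO(z^\epsilon))$. These constants are positive and independent of $k$, and inversion gives (\ref{A}).

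In case (c), $U-k=p(z,k)+Cz^\xi+\OO(z^{\xi+\epsilon})$, with $C\neq0$, $p$ smooth and $v:=\sqrt{p(0,k)}>0$. In terms of the smooth coordinate $w=\int_0^zp^{-1/2}dz$,
\[
u=w-c_1w^{1+\xi}+\OO(w^{1+\xi+\epsilon}),\qquad c_1=\frac{Cv^{\xi-2}}{2(1+\xi)} .
\]
Hence $w=u+c_1u^{1+\xi}+\OO(u^{1+\xi+\epsilon})$. Taylor expansion of $z(w,k)$ gives (\ref{A}) with $c=-vc_1$.
\end{proof}

Case (a) is the Big Rip and case (b) the Big Freeze. Cases (c) and (d) give sudden singularities if $\eta<2$ and type IV singularities if $\eta>2$. When $\rho_*=0$ and $\xi_0\ge0$, no shell reaches $a_*$ in finite time. When $\rho_*>0$ and $\xi_0\ge0$, shells with $k>U(a_*)$ do not reach it either, and shells with $k<U(a_*)$ reach it smoothly if all the exponents are integers.

The effect of inhomogeneity appears in the radial scale factor:
\begin{equation}\label{B}
R'=A+rT'A_u+rk'A_k .
\end{equation}
Wherever $T'\neq0$, it contains the term $\eta c\,rT'u^{\eta-1}$, which is one order more singular than $A$. The same differentiation underlies the shell crossing conditions of general relativity \cite{hl}.

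\begin{lemma}\label{cross}
Let $\eta<1$. If $T'(r)>0$, then $R'\to-\infty$ as $t\to T(r)$, so an initially regular shell suffers a shell crossing before $T(r)$. If $T'\le0$ everywhere, then for small $u$, locally uniformly in $x$,
\begin{equation}\label{low}
R'\ge \tfrac12A+r|T'A_u|,\qquad |T'|/B\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{exp}, $A_u<0$, $|A_u|/A\to\infty$ and $A_k/A\to0$. With (\ref{B}) this gives both statements on $R'$. Locally $|T'|\le Cr$, so $B$ is bounded below by a multiple of $A+T'^2|A_u|\ge2|T'|\sqrt{A|A_u|}$. Since $A|A_u|\to\infty$, the limit follows.
\end{proof}

\section{Classification of singularities}

Let $S=\{u=0\}$ be the singular surface. We assume that shells do not cross just before $S$ and that $S$ is spacelike:
\begin{equation}\label{reg}
T'\le0\quad\text{if }\eta<1,\qquad\qquad
|T'|<B|_S=\frac{a_*-rT'\dot a|_S}{\sqrt{1-kr^2}}\quad\text{if }\eta>1 .
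\end{equation}
The first condition is necessary by Lemma \ref{cross}. The second holds whenever $T'$ is small. The spacetime $M$ is any region $0<u<u_0(x)$, with $u_0$ continuous, on which $R'>0$.

An \emph{extension through $S$} is a smooth isometric embedding of $M$ in a smooth four-manifold $\tilde M$ with a continuous Lorentzian metric $\tilde g$, with the following property. Some timelike curve $\gamma:[-1,0]\to\tilde M$ lies in $M$ except for $\gamma(0)$, and its coordinates $(u,x)$ tend to a point of $S$. Timelike curves are piecewise smooth. No symmetry, field equation or causality condition is required of $\tilde M$. The class of the extension is the local regularity class of $\tilde g$, and $C^\beta$ means $C^{\lfloor\beta\rfloor,\beta-\lfloor\beta\rfloor}$.

\begin{theorem}\label{main}
Consider a solution in one of the cases of Lemma \ref{exp} that satisfies (\ref{reg}). Put
\[
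\sigma=\begin{cases}\eta&\text{if $T$ is constant on some interval,}\\ \eta-1&\text{otherwise.}\end{cases}
\]
\begin{itemize}
\item[(i)] If $\sigma<0$, there is no extension through $S$.
\item[(ii)] If $\sigma>0$, there is an extension through $S$ of class $C^\beta$ if and only if $\beta\le\sigma$.
\item[(iii)] If $\sigma>0$ and $2\le p<\infty$, there is an extension through $S$ of class $C^0\cap W^{1,p}$ if and only if $\sigma>1-1/p$.
\end{itemize}
\end{theorem}

The value $\sigma=\eta-1$ is the generic one. The functions $T$ that are constant on a given interval form a closed set in the $C^\infty$ topology, and adding a small positive multiple of $e^{-r^2}$ takes one out of it. Taking all intervals with rational ends, we see that the exceptional functions form a meagre set, also among those satisfying (\ref{reg}).

Let $G$ be the set of points $x\neq0$ at which either $T'\neq0$ or $T$ is locally constant. It is open and dense. At a point of $G$ we define the local exponent $\sigma_*$ to be $\eta-1$ in the first situation and $\eta$ in the second. Its maximum over $G$ is $\sigma$, and it never belongs to $\{0,1,2,\dots\}$.

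The local exponent also gives the strength along the dust lines. By (\ref{A}) and (\ref{B}), the Ricci component $R_{tt}=-\ddot B/B-2\ddot a/a$ is asymptotic to a non-zero multiple of $u^{-2}$ if $\sigma_*<0$, and of $u^{\sigma_*-2}$ if $0<\sigma_*<1$. It is integrable if $\sigma_*>1$. We use the customary integral tests \cite{strength}, counting infinite stretching as strong \cite{ori}: divergence of the integral of $|R_{tt}|$ for Kr\'olak, and of its double integral for Tipler. They give a strong singularity exactly for $\sigma_*<1$ and for $\sigma_*<0$, respectively. Table \ref{tab} collects the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{clcccccc}
\hline
&&\multicolumn{3}{c}{\textbf{Constant $T$}}&\multicolumn{3}{c}{\textbf{Generic $T$}}\\
Case&Exponent&Tipler&Kr\'olak&Extension&Tipler&Kr\'olak&Extension\\
\hline
(a)&$\xi<0$&Strong&Strong&None&Strong&Strong&None\\
(b)&$\xi<0$&Weak&Strong&$C^{2/(2-\xi)}$&Strong&Strong&None\\
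(c)&$0<\xi<1$&Weak&Weak&$C^{1+\xi}$&Weak&Strong&$C^{\xi}$\\
(c)&$\xi>1$&Weak&Weak&$C^{1+\xi}$&Weak&Weak&$C^{\xi}$\\
(d)&$0<\xi_0<1$&Weak&Weak&$C^{2/(2-\xi_0)}$&Weak&Strong&$C^{\xi_0/(2-\xi_0)}$\\
(d)&$1<\xi_0<2$&Weak&Weak&$C^{2/(2-\xi_0)}$&Weak&Weak&$C^{\xi_0/(2-\xi_0)}$\\
\hline
\end{tabular}
\caption{Strength and optimal H\"older class of an extension. The strengths for constant $T$ agree with \cite{source}.}\label{tab}
\end{table}

The largest change occurs for the Big Freeze. Take any model of type (b), with $k=0$ and $T=T_0+\varepsilon e^{-r^2}$ on $\mathbb R^3$. For $\varepsilon=0$ this is the homogeneous solution, which can be extended. For $\varepsilon>0$ we have $R'\ge a$, so shells never cross. Along a future-inextendible timelike curve both $t$ and $|dx/dt|\le1/a$ are bounded above, so the curve tends to a point of $S$. By Theorem \ref{main}, the spacetime has no continuous future extension at all, however small $\varepsilon$ is. The spheres freeze, but the radial distance between them diverges and the local density tends to zero.

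The class $C^0\cap W^{1,2}$ is the usual one for defining curvature as a distribution \cite{gt}. The homogeneous Big Freeze can be crossed in this class exactly when $\xi>-2$, and a generic singularity of type (c) exactly when $\xi>1/2$. The borderline $\xi=1/2$ is the exponent produced by a non-degenerate minimum of $\mathcal H$. For it the homogeneous model has a $C^{1,1/2}$ extension, whereas generic nearby models have none with square-integrable Christoffel symbols.

\section{The boundary of an extension}

The difficulty in Theorem \ref{main} is that the charts of an extension need not be related in any controlled way to $(u,x)$. We show here that one of them contains a whole comoving neighbourhood of some point of $S$. We first describe the light cones.

\begin{lemma}\label{cones}
Put $s=u^{1-\eta}$ in case (a) and $s=u$ otherwise. Near any point of $S$, the level sets of $s$ are spacelike, and a curve $s\mapsto(s,x(s))$ is timelike if and only if $N(s,x,dx/ds)<1$. Here $N(s,x,v)$ is convex and positively homogeneous in $v$, and for some $C_0$ and $0<\epsilon\le1$,
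\begin{equation}\label{N}
|v|\le C_0N(s,x,v),\qquad N(s,x,v)\le e^{C_0s^{\epsilon-1}|x-\bar x|}\,N(s,\bar x,v).
\end{equation}
\end{lemma}

\begin{proof}
We have $g=-(du-dT)^2+|E\,dx|^2$, where the matrix $E=A\,I+(B-A)r^{-2}xx^{\top}$ has eigenvalues $A,A,B$. By (\ref{low}) and (\ref{reg}), $|dT(v)|\le\theta|Ev|$ with a constant $\theta<1$. So the level sets are spacelike. With $u$ as parameter, the curve is timelike exactly when $N_0:=|Ev|+dT(v)<1$. Moreover $|v|\le CN_0/A$. In the identity
\[
\frac{B-A}{r^2}=\frac{(1-kr^2)^{-1/2}-1}{r^2}\,A+(1-kr^2)^{-1/2}\Big(\frac{T'}rA_u+\frac{k'}rA_k\Big),
\]
the coefficients of $A$, $A_u$ and $A_k$ are smooth in $x$. Hence $|\partial_xN_0|\le C(1+u^{\eta-1})A^{-1}N_0$. For $\eta>0$ this gives (\ref{N}) with $N=N_0$ and $\epsilon=\min(\eta,1)$. In case (a) it gives (\ref{N}) with $N=(1-\eta)u^{-\eta}N_0$ and $\epsilon=-\eta/(1-\eta)$.
\end{proof}

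Suppose now that there is an extension through $S$. Let $M'$ be the chronological future in $M$ of a point of $\gamma$ close to its end. By the speed bound in (\ref{N}), $M'$ lies well inside the region where Lemma \ref{cones} holds. It is globally hyperbolic, because $s$ is a time function and the same bound makes causal diamonds compact.

We apply to $M'$ a result of Sbierski \cite[Proposition 2.2 and its proof]{sb2}. It states that if a future-directed timelike curve leaves a globally hyperbolic spacetime $M'$ in a continuous extension, then around its endpoint there is a chart $y=(y^0,\mathbf y)\in Q=(-\varepsilon_0,\varepsilon_0)\times(-\varepsilon_1,\varepsilon_1)^3$ with these properties:
\begin{itemize}
\item The curve is the negative $y^0$ axis, and $\tilde g$ is as close as we wish to the Minkowski metric $\mink$.
\item There is a Lipschitz function $f$ with values in $(-\varepsilon_0,\varepsilon_0)$ such that $\Omega=\{y^0<f(\mathbf y)\}$ lies in $M'$. The graph of $f$ lies in the boundary of $M'$ and is achronal in $Q$.
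\end{itemize}
In particular, a timelike curve in $Q$ between points of $\Omega$ stays in $\Omega$. We choose the chart so that causal vectors satisfy $|\mathbf V|\le2|V^0|$, and non-zero vectors with $|\mathbf V|\le|V^0|/2$ are timelike. Let $\zeta=f(\mathbf y)-y^0$ be the depth below the graph.

\begin{lemma}\label{loc}
There are $\mathbf y_*$ and $x_*\in G$ with the following property. For every sufficiently small ball $D$ centred at $\mathbf y_*$ and every sufficiently small $\zeta_0$, the collar $\Omega_D=\{\mathbf y\in D,\ 0<\zeta<\zeta_0\}$ contains a set
\[
\mathcal C=\{0<u<u_1,\ x\in W\},
\]
where $W$ is a ball centred at $x_*$. As $D$ and $\zeta_0$ shrink, $(u,x)\to(0,x_*)$ uniformly on $\Omega_D$.
\end{lemma}

\begin{proof}
The vertical line of $\Omega$ over $\mathbf y$ is timelike and has no future endpoint in $M'$. By (\ref{N}), $s\to0$ along it and $x$ tends to a limit $\Theta(\mathbf y)$. For small $s$, locally uniformly in $\mathbf y$, the line meets the level $s$ once and transversally, at $x=\Theta_s(\mathbf y)$. So $\Theta_s$ is a local diffeomorphism. Also $|\Theta_s-\Theta|\le C_0s$, so $\Theta$ is continuous.

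The main point is that $\Theta$ is injective. Suppose that $\mathbf y_0\neq\mathbf y_1$ have the same image, and put $x_i(s)=\Theta_s(\mathbf y_i)$. Then $|x_0(s)-x_1(s)|\le2C_0s$. Choose a point $q=(s_0,x_0(s_0))$ so close to the graph that $C_0^2s_0^\epsilon\le1/2$ and that the compact set
\[
\mathcal K=\big\{y:\ |\mathbf y-\mathbf y_0|\le2\min\big(y^0-y^0(q),\,f(\mathbf y_0)-y^0\big)\big\}
\]
lies in $Q$ and misses the line over $\mathbf y_1$.

We use the following observation from \cite{sb1,sb2}. Consider a continuous one-parameter family of timelike curves in $M$, from $q$ to a fixed later point of the line over $\mathbf y_0$, starting with that line. A member of the family lies in the open set $Q$ if and only if it lies in the compact set $\mathcal K$. By connectedness, all of them lie in $\mathcal K$. We shall build such families that come arbitrarily close to a point of the line over $\mathbf y_1$.

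Let $0<s_2<s_1<s_0/2$, and let $\phi$ be a smooth function equal to $1$ on $[0,s_0/2]$ and to $0$ at $s_0$. We first slow the curve down. On $[s_2,s_0]$ put
\[
X_\delta(s)=x_0(s)-\delta\,\phi(s)\big(x_0(s)-x_0(s_2)\big).
\]
On $[s_2,s_0/2]$, (\ref{N}) gives $N\le(1-\delta)e^{\delta C_0^2s_0^\epsilon}\le e^{-\delta/2}$ along $X_\delta$. On $[s_0/2,s_0]$, every curve in some $C^1$ ball around $x_0$ is timelike. Fix $0<\delta_0<1$, independent of $s_1$ and $s_2$, such that the curves $X_\delta$ with $\delta\le\delta_0$ lie in the ball of half that radius. Write $X=X_{\delta_0}$.

Next we move $X$ towards $Y(s)=x_1(s)-x_1(s_2)+x_0(s_2)$. On $[s_2,s_1]$ we have $|Y-x_1|\le2C_0s_2$. Also $|Y-X|\le2C_0s$ there, since both curves start at the same point and have speed at most $C_0$. For $0\le\lambda<1$ put
\[
Z_\lambda=\begin{cases}(1-\lambda)X+\lambda Y&\text{on }[s_2,s_1],\\ X+\lambda\,\phi\,\big(Y(s_1)-X(s_1)\big)&\text{on }[s_1,s_0].\end{cases}
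\]
These curves have the same endpoints as $X$. Fix $s_1$ so small that they are timelike on $[s_0/2,s_0]$ and that $\mu=2C_0^2s_1^\epsilon$ satisfies
\[
\nu:=2-e^\mu(1+e^{-\delta_0/2})>0 .
\]
On $[s_1,s_0/2]$ we then have $N\le e^{\mu-\delta_0/2}<1$ along $Z_\lambda$. On $[s_2,s_1]$, convexity of $N$ and (\ref{N}) give
\[
N\le(1-\lambda)\,e^{\mu-\delta_0/2}+\lambda\, e^{(1-\lambda)\mu+2C_0^2s_2^\epsilon}\le1-(1-\lambda)\nu+O(s_2^\epsilon),
\]
where we used $e^{(1-\lambda)\mu}\le1+(1-\lambda)(e^\mu-1)$. So, given $\lambda_0<1$, all the $Z_\lambda$ with $\lambda\le\lambda_0$ are timelike once $s_2$ is small. Therefore $(s_1,Z_{\lambda_0}(s_1))\in\mathcal K$. Letting $s_2\to0$ and then $\lambda_0\to1$, we get $(s_1,x_1(s_1))\in\mathcal K$, a contradiction.

Thus $\Theta$ is injective, and by invariance of domain its image is open. Since $G$ is dense, we can choose $\mathbf y_*$ with $x_*=\Theta(\mathbf y_*)\in G$. Let the radius of $W$ be half the distance from $x_*$ to $\Theta(\partial D)$. For all small $s$, the ball $W$ misses $\Theta_s(\partial D)$ and contains $\Theta_s(\mathbf y_*)$. Then $\Theta_s(D)\cap W$ is non-empty, open and closed in $W$, so $W\subset\Theta_s(D)$. As $s$ has a positive minimum on $\{\mathbf y\in\bar D,\ \zeta=\zeta_0\}$, this proves $\mathcal C\subset\Omega_D$ for small $u_1$. Finally, $s\to0$ uniformly as $\zeta\to0$ by Dini's theorem, and $|x-\Theta(\mathbf y)|\le C_0s$. This gives the last assertion.
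\end{proof}

\section{Regularity of extensions}

We now prove Theorem \ref{main}. Near a point of $G$ with $\sigma_*>0$, equations (\ref{A}) and (\ref{B}) give
\begin{equation}\label{g}
g=g_0+u^{\sigma_*}\kappa(x)+\OO(u^{\sigma_*+\epsilon}).
\end{equation}
Here $g_0$ is a Lorentzian metric, smooth across $u=0$, for which $S$ is spacelike, and $\kappa$ is a non-zero quadratic form in $dx$. Indeed, if $T'\neq0$, then $\kappa$ is a non-zero multiple of $dr^2$. If $T$ is locally constant, its angular part is $2a_*c\,r^2d\Omega^2$.

The existence statements follow at once. Near a point with $\sigma_*=\sigma$, attach a small region with $u\le0$ and give it the metric $g_0$. A function $\OO(u^\sigma)$ continued by zero is of class $C^\sigma$, and it belongs to $W^{1,p}$ if $(\sigma-1)p>-1$.

Conversely, take any extension through $S$ and apply Lemma \ref{loc}. Let $\sigma_*\le\sigma$ be the local exponent at $x_*$. It suffices to show that $\sigma_*>0$, that class $W^{1,p}$ implies $\sigma_*>1-1/p$, and that class $C^\beta$ implies $\beta\le\sigma_*$. In the estimates below, $c$ and $C$ denote positive constants.

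\subsection{Continuous extensions}

A level set $\{u\}\times W$ of $\mathcal C$ is spacelike and meets each vertical line at most once. It is therefore a graph of slope at most $2$ over a subset of $D$, and its volume is bounded independently of $u$. Computed in $M$, this volume is
\[
\int_WA^2\sqrt{B^2-T'^2}\;d^3x .
\]
If $\sigma_*<0$, it diverges as $u\to0$ by (\ref{low}). Hence $\sigma_*>0$, which proves (i).

\subsection{Sobolev extensions}

As in \cite{sb4}, we integrate curvature against a test function. We use the scalar curvature, so that no control of a frame is needed. We may assume $0<\sigma_*<1$. For the metric (\ref{ltb}),
\[
\Scal=2\frac{\ddot B}B+4\frac{\ddot a}a+4\frac{\dot a\dot B}{aB}+2\frac{\dot a^2}{a^2}+\frac{2(kr^2R)'}{R^2R'}=\big(b(x)+o(1)\big)\,u^{\sigma_*-2},
\]
with $b$ continuous and $b(x_*)\ne0$. If $T'\neq0$, only the first term contributes to $b$. If $T$ is locally constant, we are in case (b), where $B\sqrt{1-kr^2}$ and $a$ agree up to order $u^\eta$, so the first two terms contribute with the same sign. Choose $D$ and $\zeta_0$ so that $\Scal$ has a constant sign on the collar over the doubled ball $2D$.

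Consider the vertical line from a point of $\mathcal C$ to the graph. Its proper length is at least $\zeta/2$. It is also at most the increase of $t=T-u$, which is at most $Cu$ by (\ref{N}). Thus $\zeta\le C_1u$ on $\mathcal C$.

For small $\ell$, the slab $\mathcal C\cap\{u<\ell\}$ has volume at least $c\ell$. Its part with $\zeta<c_1\ell$ has volume at most $Cc_1\ell$. Fixing $c_1$ small, we obtain a subset of $\Omega_D$ of volume at least $c\ell/2$ on which
\[
c_1\ell\le\zeta\le C_1\ell,\qquad |\Scal|\ge c\,\ell^{\sigma_*-2}.
\]
Take $\varphi=\chi_1(\mathbf y)\chi_2(\zeta/\ell)$, where $\chi_1$ and $\chi_2$ are smooth non-negative cut-offs, compactly supported in $2D$ and $(0,\infty)$, and equal to $1$ on $D$ and $[c_1,C_1]$ respectively. Then $\varphi$ is Lipschitz with $|\partial\varphi|\le C/\ell$. Its support $\Sigma_\ell$ is a compact subset of $\Omega$ of measure at most $C\ell$.

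In the chart $y$ we have $\sqrt{-\tilde g}\,\Scal=\partial_\mu J^\mu+L$, with $|J|\le C|\partial\tilde g|$ and $|L|\le C|\partial\tilde g|^2$. Integration by parts and H\"older's inequality give
\[
c\,\ell^{\sigma_*-1}\le\Big|\int\varphi\,\Scal\,\sqrt{-\tilde g}\,d^4y\Big|\le C\ell^{-1/p}\|\partial\tilde g\|_{L^p(\Sigma_\ell)}+C\|\partial\tilde g\|_{L^2(\Sigma_\ell)}^2 .
\]
If $\tilde g\in W^{1,p}$ with $2\le p<\infty$, both norms tend to zero with $\ell$. Hence $\sigma_*-1>-1/p$, which proves (iii).

\subsection{H\"older extensions}

Suppose that $\tilde g\in C^\beta$ with $\beta>\sigma_*>0$. We may decrease $\beta$ so that it has the same integer part as $\sigma_*$.

If $\sigma_*>2$, consider the dust line $x=x_*$, which is a geodesic contained in $\Omega_D$ for small $u$. The Christoffel symbols of the chart are bounded there, so $|d\ln\dot y^0/dy^0|\le C$. The velocity is thus bounded, and the geodesic continues in $\tilde M$ through $u=0$. The curvature components in a parallel frame along it are then of class $C^{\beta-2}$ up to $u=0$. Among them are $\ddot a/a$ and $\ddot B/B$. But one of these is a polynomial plus a non-zero multiple of $u^{\sigma_*-2}$ plus $o(u^{\sigma_*-2})$. This contradicts Taylor's theorem.

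If $\sigma_*<2$, curvature is not available pointwise in $\tilde M$. We use instead the time separations of six events. In flat spacetime they satisfy a Cayley--Menger relation, which is the principle of Synge's curvature detector \cite{synge}. A different comparison of small diamonds with flat ones, based on volume, is used in \cite{le}.

\emph{Step 1: diamonds that are small in the chart.} The embedding might involve unbounded boosts, so the diamonds must be chosen with care. Regard $y^0$ as a bounded smooth function $\Phi(u,x)$ on $\mathcal C$ and put
\[
m(u)=\max_{x\in W}\big(\Phi(u,x)-\Lambda|x-x_*|^2\big).
\]
For a large fixed $\Lambda$, the maximum is attained at some point $x_u$ in the ball of half the radius of $W$. There $|\partial_x\Phi|\le C$. Now $g^{-1}(d\Phi,d\Phi)=\tilde g^{00}$ is bounded. By (\ref{g}), the components of $g^{-1}$ in the coordinates $(u,x)$ are bounded and $g^{uu}\le-c$. It follows that $|\partial_u\Phi(u,x_u)|\le C$.

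The function $m$ is locally Lipschitz, and $dm/du=\partial_u\Phi(u,x_u)$ wherever it is differentiable. Consequently,
\[
\Phi(\ell/2,x_\ell)-\Phi(\ell,x_\ell)\le m(\ell/2)-m(\ell)\le C\ell .
\]
For small $\ell$, the chronological diamond $\Delta_\ell$ of $M$ with vertices $(\ell,x_\ell)$ and $(\ell/2,x_\ell)$ lies in $\mathcal C$. It therefore has diameter $O(\ell)$ in the chart $y$. The timelike curves between two of its points are the same in $M$ and in $Q$, so their time separation can be computed in either.

For a timelike chain $p_0\ll\dots\ll p_5$ in $\Delta_\ell$, let $\ell\tau_{ij}=\ell\tau_{ji}$ be the time separation of $p_i$ and $p_j$, with $\tau_{ii}=0$. Define
\[
\mathsf G_{ij}=\tfrac12\big(\tau_{ij}^2-\tau_{0i}^2-\tau_{0j}^2\big),\qquad 1\le i,j\le5 .
\]

\emph{Step 2: computation in the extension.} A linear change of the coordinates $y$ makes $\tilde g=\mink$ at $p_0$. If $\beta>1$, a quadratic change also removes the first derivatives there. Both changes have uniformly bounded coefficients. On a ball of radius $O(\ell)$ we then have
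\[
\mink-C\ell^\beta I\le\tilde g\le\mink+C\ell^\beta I
\]
as quadratic forms. Straight segments maximise length for these two constant metrics. Hence $\ell^2\tau_{ij}^2=-\mink(p_j-p_i,p_j-p_i)+O(\ell^{2+\beta})$. Up to $O(\ell^\beta)$, then, $\mathsf G$ is the Gram matrix of five bounded vectors in $\mathbb R^4$, and
\begin{equation}\label{upper}
\det\mathsf G=O(\ell^\beta).
\end{equation}

\emph{Step 3: computation in $M$.} Let $\ell z$ be normal coordinates of $g_0$ centred at $(0,x_\ell)$, with the $z^0$ axis along the future normal to $S$. Let $\ell\to0$ along a sequence for which the centres and the frames converge. Since $\sigma_*<2$, (\ref{g}) gives
\[
\ell^{-2}g=\mink+\ell^{\sigma_*}(-z^0)^{\sigma_*}\hat\kappa+o(\ell^{\sigma_*})
\]
in $C^1$ on compact subsets of $\{z^0<0\}$. The form $\hat\kappa$ is constant, and after a spatial rotation $\hat\kappa_{11}\neq0$. The diamonds $\Delta_\ell$ stay in a compact subset of $\{z^0<0\}$, and their vertices tend to those of a non-empty Minkowski diamond.

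Start from the timelike chain
\[
(0,0,0,0),\quad(1,-\tfrac14,0,0),\quad(2,\tfrac14,0,0),\quad(3,0,0,0),\quad(4,0,\tfrac14,0),\quad(5,0,0,\tfrac14).
\]
Scale it by a small factor $\lambda$ and translate it into the limiting diamond, obtaining points $z_0,\dots,z_5$. Let $p_i$ be the event with coordinates $z_i$. The $z_i$ span $\mathbb R^4$ affinely, and their only affine relation has coefficients proportional to $\omega=(1,-1,-1,1,0,0)$.

Put $V_{ij}=z_j-z_i$, and let $\alpha_{ij}$ be the mean of $(-z^0)^{\sigma_*}$ on the segment from $z_i$ to $z_j$. Then
\begin{equation}\label{var}
\tau_{ij}^2=-\mink(V_{ij},V_{ij})-\ell^{\sigma_*}\alpha_{ij}\,\hat\kappa(V_{ij},V_{ij})+o(\ell^{\sigma_*}).
\end{equation}
The length of the segment gives the lower bound. For the upper bound, take a maximising geodesic, parametrised by $z^0$. Its acceleration is $O(\ell^{\sigma_*})$, so it tends to the segment in $C^1$. We expand its length to first order in $\ell^{\sigma_*}$ and use that its Minkowski length is at most that of the segment.

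Thus $\mathsf G=\mathsf G^0+\ell^{\sigma_*}\mathsf G^1+o(\ell^{\sigma_*})$. The matrix $\mathsf G^0$ is symmetric of rank four, with kernel spanned by $(\omega_1,\dots,\omega_5)$. Its adjugate is therefore a non-zero multiple of $(\omega_i\omega_j)$. Since $\sum_{i=0}^5\omega_i=0$, we also have
\[
\sum_{i,j=1}^5\omega_i\omega_j\mathsf G_{ij}=\sum_{0\le i<j\le5}\omega_i\omega_j\tau_{ij}^2 .
\]
By (\ref{var}), $\ell^{-\sigma_*}\det\mathsf G$ tends to a non-zero multiple of
\[
\sum_{0\le i<j\le3}\omega_i\omega_j\,\alpha_{ij}\,\hat\kappa(V_{ij},V_{ij})=-\frac{3\lambda^2}{32}\,\hat\kappa_{11}\,(\alpha_{01}-2\alpha_{12}+\alpha_{23}).
\]
Here we have substituted $2\alpha_{02}=\alpha_{01}+\alpha_{12}$, $2\alpha_{13}=\alpha_{12}+\alpha_{23}$ and $3\alpha_{03}=\alpha_{01}+\alpha_{12}+\alpha_{23}$, after which the terms in $\hat\kappa_{00}$ and $\hat\kappa_{01}$ cancel. The last bracket is non-zero, because $(-z^0)^{\sigma_*}$ is strictly convex or strictly concave. So $\det\mathsf G$ is exactly of order $\ell^{\sigma_*}$, contradicting (\ref{upper}). This proves (ii) and completes the proof of Theorem \ref{main}.

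\section{Conclusions}

A single exponent of the Friedmann equation governs the fate of these universes, but homogeneous models understate its effect by one derivative. Generically the Big Freeze is a true end of spacetime, unless shells cross first. In case (c) the metric generically extends with exactly the regularity of $F$ at $\rho_*$.

The results concern theories whose spherical dust solutions are (\ref{ltb}) and (\ref{fried}). Other theories with the same Friedmann equation may behave differently. The extensions that we construct are geometric, and we do not claim that they solve the field equations beyond $S$. We have not treated non-spacelike singular surfaces, borderline shells with $k=U(a_*)$ outside case (d), or Sobolev exponents $p<2$.

\end{document}
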